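\documentclass[a4paper,10pt]{article}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ninfty}{\mathbb{N}_\infty}
\newcommand{\inl}{{\sf inl}}
\newcommand{\inr}{{\sf inr}}
\newcommand{\CB}{\mathbb{CB}}
\newcommand{\EM}{\mathbb{EM}}

\begin{document}

\title{From Cantor-Bernstein to Excluded Middle by taking a union}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pradic and Brown showed that the Cantor-Bernstein theorem implies excluded middle
over intuitionistic set theory. Their proof rests on Escard\'o's theorem that the
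one-point compactification of $\bbN$ can be searched. We give a proof of a few lines
that needs no search, no induction and no lemma: apply Cantor-Bernstein to $\cP(\bbN)$
and one of its subsets, and evaluate the bijection at a single point, defined as a union.
\end{abstract}

According to the \emph{Cantor-Bernstein theorem} $(\CB)$, two sets that inject into
each other are in bijection. Its classical proofs avoid choice, but they distinguish
cases using \emph{excluded middle} $(\EM)$. Pradic and Brown~\cite{PB19} showed that
this cannot be helped, and this note gives a shorter and more elementary proof of
their result.

\begin{maintheorem}[$\CB \Rightarrow \EM$, \cite{PB19}]\label{thm:main}
In intuitionistic set theory, if any two sets that inject into each other are in
bijection, then $p \vee \neg p$ holds for every proposition $p$.
\end{maintheorem}

The difficulty is that $\CB$ says nothing about the bijection it provides. Given $p$,
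it is easy to find sets $X$ and $Y$ that inject into each other, and an object $y$ that
belongs to $Y$ exactly when $p$ holds. To decide $p$ from an unknown bijection
$h : X \to Y$, one must then find out whether $h$ takes the value $y$. Pradic and Brown
do so by searching through $X$. They take for $X$ the set $\Ninfty$ of non-increasing
binary sequences, and the substantial part of their argument is Escard\'o's
theorem~\cite{Esc13} that every decidable subset of $\Ninfty$ is inhabited or empty.

Our observation is that there is no need to search. The object $y$ has at most one
preimage. If $X$ is a powerset, we can write that preimage down without knowing
whether it exists:
\[ U \;=\; \bigcup \{ S \in X \mid h(S) = y \}. \]
This is an element of $X$ in any case, and it only remains to look at $h(U)$.

The complete proof of Theorem~\ref{thm:main} is in Section~\ref{sec:main} and can be
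read on its own. Section~\ref{sec:partial} motivates it with two known facts.
Section~\ref{sec:weak} shows that the same idea works without powersets, and with a
surjection in place of the bijection.

\subparagraph*{Foundational and notational preliminaries}
The setting is that of~\cite{PB19}: Zermelo's axioms, including infinity, powerset and
full separation, over intuitionistic logic. In particular everything below holds in IZF.
No form of choice is used. The letter $p$ stands for an arbitrary formula, possibly with
parameters. A function $f$ is injective if $f(x) = f(x')$ implies $x = x'$, and a
bijection is a function under which each element of the codomain has exactly one
preimage. We put $1 = \{0\}$ and $2 = \{0,1\}$, and denote by $\inl$ and $\inr$ the two
inclusions into a disjoint union $A + B$.

\subparagraph*{Related works}
Banaschewski and Br\"ummer~\cite{BB86} derived $\EM$ from a strengthening of $\CB$, in
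which the bijection must be contained in $f \cup g^{-1}$ for the given injections $f$
and $g$. The idea of using a shift to make room for an element whose existence depends
on $p$ comes from there and from~\cite{PB19}. Theorem~\ref{thm:main} has been formalized
in Metamath by Kingdon~\cite{Kin22} and in Agda by Escard\'o~\cite{Esc20}, in both cases
through $\Ninfty$.

Escard\'o's development also contains a short argument, reported here from memory, that
tests a bijection at a single point. It assumes a \emph{function} assigning a bijection
$\bbN \to A + \bbN$ to every $A \subseteq 1$, and reads off the test point from the
bijection assigned to $A = 1$. This does not give Theorem~\ref{thm:main}, whose
hypothesis only says that bijections exist.

Completing a partial element of a powerset by a union is the standard way to see that
powersets are injective, or flabby. It is also known that $\EM$ follows if all inhabited
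sets have this property; see Blechschmidt~\cite[Section 2]{Ble18} and
Escard\'o~\cite{Esc21}. Our contribution is to apply these ideas to $\CB$, which we have
not seen done elsewhere.

\section{Partial elements and $\EM$}
\label{sec:partial}

A set with at most one element can be thought of as an element that may fail to exist.
In some sets such a partial element can always be completed.

\begin{definition}[{\cite[Definition 2.1]{Ble18}}]
A set $X$ is \emph{flabby} if, for every $K \subseteq X$ any two of whose elements are
equal, there is $x \in X$ with $K \subseteq \{x\}$.
\end{definition}

\begin{proposition}\label{prop:pow}
Every powerset is flabby.
\end{proposition}
\begin{proof}
Take $x = \bigcup K$. If $S \in K$, then $K = \{S\}$, so $S = x$.
\end{proof}

Classically every inhabited set is flabby. Constructively this cannot be proved even
for subsets of $2$.

\begin{proposition}[{see \cite[Proposition 2.2]{Ble18}}]\label{prop:taboo}
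If $B = \{ i \in 2 \mid i = 0 \vee p \}$ is flabby, then $p \vee \neg p$.
\end{proposition}
\begin{proof}
Let $b \in B$ satisfy $B \cap \{1\} \subseteq \{b\}$. If $p$ holds, then $1 \in B$, so
$b = 1$. Hence $b = 0$ implies $\neg p$. Since $b \in B$, we have $b = 0$ or $p$.
\end{proof}

Bijections preserve flabbiness, so one would like to apply $\CB$ to $B$ and a powerset.
The set $B$ is too small for this. What we need is a set of the same shape with enough
room inside it for a whole powerset.

\section{Reversing Cantor-Bernstein with a union}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a proposition $p$, let
\[ Y \;=\; \{ S \in \cP(\bbN) \mid 0 \notin S \,\vee\, p \}. \]
The inclusion is an injection $Y \to \cP(\bbN)$, and the shift
$S \mapsto \{ n+1 \mid n \in S \}$ is an injection $\cP(\bbN) \to Y$. So $\CB$ gives a
bijection $h : \cP(\bbN) \to Y$. Put
\[ U \;=\; \bigcup \{ S \in \cP(\bbN) \mid h(S) = \bbN \} \;\in\; \cP(\bbN). \]
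If $p$ holds, then $\bbN \in Y$, so $\bbN$ has exactly one preimage under $h$. That
preimage is then $U$, and so $0 \in \bbN = h(U)$. Hence $0 \notin h(U)$ implies $\neg p$.
But $h(U) \in Y$, which means that $0 \notin h(U)$ or $p$. Therefore $\neg p$ or $p$.
\end{proof}

The sets $Y$ and $U$ exist by separation and union, with no case distinction on $p$.
Only two facts about $\bbN$ were used. Zero is not a successor, so the shift lands in
$Y$. The successor is injective, so $n \in S$ holds exactly when $n+1$ lies in the shift
of $S$, which makes the shift injective. Any Dedekind-infinite set would therefore do in
place of $\bbN$.

By comparison, the proof in~\cite[Section 3]{PB19} introduces $\Ninfty$ and its
successor, proves a density lemma by induction, defines a selection function by
recursion, verifies it by a second induction, and then transfers omniscience along a
surjection. The definition of $U$ replaces all of these steps.

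\section{Reversing a weaker statement without powersets}
\label{sec:weak}

The proof in~\cite{PB19} gives a little more than Theorem~\ref{thm:main} states: it uses
only the surjectivity of the bijection, and it needs function spaces but not powersets.
Both refinements can also be had without $\Ninfty$. Only one partial element has to be
completed, and it is defined when $p$ holds. For this purpose the set of functions from
$\{ i \in 1 \mid p \}$ to $\bbN$ can stand in for $\cP(\bbN)$.

\begin{theorem}\label{thm:weak}
Suppose that whenever two sets $X$ and $Y$ inject into each other, there is a surjection
$X \to Y$. Then every $A \subseteq 1$ is inhabited or empty, and so $\EM$ holds.
\end{theorem}
\begin{proof}
Let $X = \bbN^A$, and write $c_n \in X$ for the constant function with value $n$. Since
$A \subseteq 1$, we have
\begin{equation}\label{eq:const}
x = c_{x(a)} \qquad \text{for all $x \in X$ and $a \in A$.}
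\end{equation}
Consider the maps
\[
\begin{array}{lccl@{\qquad\qquad}lccl}
f : & X & \longrightarrow & A + X & g : & A + X & \longrightarrow & X \\
    & x & \longmapsto & \inr(x)   &     & \inl(a) & \longmapsto & c_0 \\
    &   &             &           &     & \inr(x) & \longmapsto & (a \mapsto x(a) + 1).
\end{array}
\]
The map $f$ is injective, and $g$ is injective on each summand. An equation
$g(\inl(a)) = g(\inr(x))$ is impossible, because evaluating it at $a$ gives
$0 = x(a) + 1$. So $g$ is injective, and we obtain a surjection $h : X \to A + X$.

For each $a \in A$, surjectivity and~\eqref{eq:const} give some $n$ with
$h(c_n) = \inl(a)$. This property of $n$ is decidable, since it only asks in which
summand $h(c_n)$ lies. So there is a least such $n$, which we call $d(a)$. This defines
a function $d \in X$, and by~\eqref{eq:const} we have $h(d) = h(c_{d(a)}) = \inl(a)$ for
every $a \in A$. Now there are two cases.
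\begin{itemize}
\item If $h(d)$ lies in the left summand, then $A$ is inhabited.
\item If $h(d)$ lies in the right summand, then $A$ is empty, as any $a \in A$ would
give $h(d) = \inl(a)$.
\end{itemize}
Taking $A = \{ i \in 1 \mid p \}$ yields $p \vee \neg p$.
\end{proof}

When $h$ is a bijection, the least number is not needed, as one can put
$d(a) = h^{-1}(\inl(a))(a)$. Apart from its last line, the proof uses separation only
for bounded formulas. It therefore also applies in the predicative theory CZF, where it
gives excluded middle for bounded formulas.

\end{document}
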